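\documentclass[a4paper,11pt]{article}

\usepackage{jheppub}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Vol}{Vol}

\title{Normalizing Path Integrals by Gluing Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Burbano and Calder\'on proposed that cutting and gluing, together with the existence of scale-independent or ``self-normalizing'' integrals, should fix the normalization of a path integral. They carried this out for free fields in one dimension. We determine what gluing fixes in every dimension $D$, for any smooth theory on unoriented Riemannian manifolds whose boundary states have positive pairings. The theory need not be Gaussian, perturbative or conformal, and its states need only be known up to arbitrary factors. If the cross ratios of the pairings have short-distance scaling degree at most $s\geq0$, we construct a partition function that glues exactly and whose logarithm obeys the same bound. It is unique up to local counterterms of dimension at most $D+s$. If the cross ratios are scale invariant, they determine a beta function, which is necessarily local. In odd dimensions, with couplings of even dimension, there is then exactly one self-normalizing partition function. Without a growth condition, a normalization need not exist.}

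\begin{document}

\maketitle

\section{Introduction}\label{sec:intro}

A path integral over a spacetime with boundary prepares a state. The ray of this state is often easy to find. For a free field it is read off from the classical action. Its length is harder to find, because it involves the total mass of an infinite-dimensional measure. The lengths nevertheless cannot be chosen independently, since every way of cutting a closed spacetime in two must give the same partition function.

Burbano and Calder\'on \cite{BC} traced the normalization of a Gaussian path integral to an inner product on the fields, which contains a scale $\mu$. They measured the dependence on $\mu$ by a beta function and called an integral \emph{self-normalizing} when there is no such dependence. The free scalar on a closed odd-dimensional manifold is an example. They then argued that gluing should determine the normalization. In $D=1$, comparing the interval with the self-normalizing circle gave $\mu/\nu=1/\pi^2$, where $\nu$ is the scale in the boundary measure. For $D>1$ their arguments were heuristic.

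For free scalars, gluing is controlled by the determinant formula of Burghelea, Friedlander and Kappeler \cite{BFK}. Its local constant is known for product collars \cite{Lee} and for curved cuts in $D=3$ \cite{KL}, and it underlies the functorial theories of \cite{Kandel,KMW}. Beyond particular models, it is natural to regard a theory as projective and ask whether it can be made linear \cite{Segal,Freed}. The closest result of this type that we know of is due to Maibach and Peltola \cite{MP}. They show that local smooth $\R_+$-extensions of the moduli spaces of Riemann surfaces are determined by their central charge. This concerns conformal theories in $D=2$. Local ambiguities have also been classified for Wick and time-ordered products \cite{HW}, and for determinants of operators with a varying potential on a fixed manifold \cite{Dang}.

Our main claim is that the rays determine the normalization, up to finitely many local counterterms, as soon as they obey a power bound at short distances. This holds in every dimension and needs no action, regulator or conformal symmetry. The locality of the counterterms is part of the conclusion. When the rays are scale covariant, the same is true of the locality of the beta function. The self-normalization of the odd-dimensional scalar then turns out to be a case of a general existence and uniqueness theorem.

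Several of our tools are borrowed. We build a stress tensor from its differences, as in Wald's axioms \cite{Wald}. The growth condition is modeled on the scaling degree of Epstein--Glaser renormalization \cite{EG,BF}, and our sum over scales resembles the proof of Hairer's reconstruction theorem \cite{Hairer}. The link between additivity and locality of functionals is studied in \cite{BDLR}, under a smoothness hypothesis on the gradient that we do not make. To compare different topologies we use Cerf theory \cite{Cerf}, in a low-degree version of the cobordism arguments of \cite{KKNO,GMTW}.

In section \ref{sec:setup} we define path integrals without a normalization and state the two theorems. Section \ref{sec:local} explains how to localize at a given scale. Section \ref{sec:stress} constructs the stress tensor, and section \ref{sec:topology} fixes its constants of integration. Section \ref{sec:beta} proves uniqueness and extracts the beta function. The examples in section \ref{sec:examples} are the free scalar, the compact boson, and a theory that cannot be normalized. The scalar is a useful case to keep in mind while reading the definitions.

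\section{Path Integrals without a Normalization}\label{sec:setup}

Manifolds are smooth, compact and of dimension $D\geq1$. They may be disconnected, empty or non-orientable. A \emph{background} $b=(g,u)$ consists of a Riemannian metric and finitely many real functions $u_a$, the couplings, of mass dimensions $d_a>0$. There may be no couplings, and the theory may have other parameters that are held fixed. Rescaling acts by
\begin{equation}
 b_\lambda=(\lambda^2g,\ \lambda^{-d_a}u_a),
\end{equation}
and in the same way on variations $h=(\dot g,\dot u)$. Its generator is the vector field $E=(2g,-d_au_a)$. For a function $G$ of backgrounds and variations we put $G^{(\lambda)}(b;h)=G(b_\lambda;h_\lambda)$.

A theory may be stable only on some backgrounds. We therefore fix, on each closed manifold, a $C^\infty$-open set of \emph{admissible} backgrounds. Admissibility is to be preserved by diffeomorphisms and rescalings, tested component by component, and convex in $u$ at fixed $g$. It must hold whenever every $u_a$ is non-negative and vanishes identically on no component. One may admit all backgrounds. For a scalar field one admits those with $-\Delta+u>0$.

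\emph{Natural} will mean invariant under diffeomorphisms. \emph{Smooth} will mean smooth on every smooth finite-dimensional family of arguments. The chain rule and the Poincar\'e lemma hold for this notion, and smooth multilinear maps on Fr\'echet spaces are continuous \cite{KM}.

Let $A,A'$ fill one side of a closed hypersurface $\Sigma$, and let $B,B'$ fill the other. We call this a \emph{quadruple} if the closed spacetimes $AB,A'B,AB',A'B'$ are admissible and agree on a two-sided collar of $\Sigma$. Suppose the path integral prepares real states, each known up to a positive factor, whose pairings are positive. The factors cancel in the cross ratio
\begin{equation}\label{eq:cross}
 X(A,A';B,B')=\ln\frac{\langle A|B\rangle\langle A'|B'\rangle}{\langle A'|B\rangle\langle A|B'\rangle}.
\end{equation}
We use only the following properties of \eqref{eq:cross}. A \emph{projective path integral} is a natural real function $X$ of quadruples such that:
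\begin{itemize}
 \item[(X1)] $X(A,A';B,B')=X(B,B';A,A')$, and $X(A,A';\cdot)+X(A',A'';\cdot)=X(A,A'';\cdot)$.
 \item[(X2)] A common slab $C$ can be moved across the cut: $X(AC,A'C;B,B')=X(A,A';CB,CB')$.
 \item[(X3)] $X$ is additive under disjoint unions of quadruples.
 \item[(X4)] $X$ is smooth on families of quadruples whose backgrounds agree on a fixed collar.
\end{itemize}
For \eqref{eq:cross}, properties (X2) and (X3) follow if time evolution and tensor products act as expected on rays.

A \emph{normalization} of $X$ is a natural smooth function $N$ of admissible closed spacetimes with $N(\varnothing)=0$ and
\begin{equation}\label{eq:gluing}
 \delta N:=N(AB)-N(A'B)-N(AB')+N(A'B')=X(A,A';B,B').
\end{equation}
This is the gluing law for $Z=e^N$. To see it, take positive couplings, so that every gluing is admissible. Equation \eqref{eq:gluing} says that $N(AB)-\ln\langle A|B\rangle$ is a function of $A$ plus a function of $B$. The states can thus be rescaled so that $\langle A|B\rangle=Z(AB)$ for every cut. The only freedom left is to multiply the states on one side of a cut by a constant and divide those on the other side by it.

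We next quantify short-distance behavior. We write $G_\eta=O(\eta^a)$ if, on every smooth finite-dimensional family of arguments, $\eta^{-a}G_\eta$ and each of its parameter derivatives are bounded for $0<\eta\leq1$, locally uniformly in the parameters. We say that $G$ has \emph{degree at most $s$} if
\begin{equation}
 G^{(\eta)}=O(\eta^{-\sigma})\qquad\text{for every }\sigma>s.
\end{equation}
Degree at most $0$ allows any power of $\ln\eta$.

Finally, we describe the counterterms. Give weight $1$ to $\nabla$, weight $2$ to the Riemann tensor, weight $d_a$ to $u_a$ and $\dot u_a$, and weight $0$ to $\dot g$. Let $\cL^p_w$ be the space of $p$-forms on backgrounds of the form
\begin{equation}
 L(b;h_1,\dots,h_p)=\int_M P(b;h_1,\dots,h_p)\,dx .
\end{equation}
Here $dx$ is the Riemannian measure, and $P$ is a universal linear combination of weight-$w$ complete contractions of covariant derivatives of the curvature, the couplings and the $h_i$. Then $L^{(\lambda)}=\lambda^{D-w}L$. A complete contraction contains an even number of derivatives, so the only weights that occur lie in
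\begin{equation}
 \cW=\Big\{2n+\sum_a n_ad_a\ :\ n,n_a\in\{0,1,2,\dots\}\Big\}.
\end{equation}
Each $\cL^p_{\leq K}=\bigoplus_{w\leq K}\cL^p_w$ is finite dimensional. We omit the superscript when $p=0$.

\begin{theorem}\label{thm:main}
Let $s\geq0$. A projective path integral $X$ has a normalization of degree at most $s$ if and only if $X$ has degree at most $s$. These normalizations then form an affine space over $\cL_{\leq D+s}$.
\end{theorem}

By dimensional analysis, the partition function at a scale $\mu$, with units of length squared, is $Z_\mu(b)=\exp N(b_{1/\sqrt\mu})$. To say that $\mu$ enters only through the normalization is to say that $X^{(\lambda)}=X$.

\begin{theorem}\label{thm:beta}
Suppose that $X^{(\lambda)}=X$ for all $\lambda>0$. Then $X$ has a normalization for which
\begin{equation}\label{eq:beta}
 Z_\mu(b)=\mu^{-\beta(b)}Z_1(b)
\end{equation}
for some function $\beta$. This function is determined by $X$ and belongs to $\cL_D$. The normalizations obeying \eqref{eq:beta} form an affine space over $\cL_D$. In particular, a self-normalizing one exists if and only if $\beta=0$. If $D\notin\cW$, for instance if $D$ is odd and every $d_a$ is even, there is exactly one self-normalizing normalization.
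\end{theorem}

In sections \ref{sec:local}--\ref{sec:topology} we put $K=D+s$, let $K^+$ be the least element of $\cW$ greater than $K$, and take any $\sigma$ with $s<\sigma<K^+-D$.

\section{Localizing at a Scale}\label{sec:local}

Let $b_\flat$ be the Euclidean background with $u=0$ on the ball $|z|\leq3$. Extend it to an $O(D)$-invariant admissible background $b_*$ on the sphere $S=\R^D\cup\{\infty\}$. Fix a radial cutoff $\kappa$ supported in $|z|<3$ and equal to $1$ on $|z|\leq2$. A background $b$ on the ball that is close to $b_\flat$ then gives an admissible background
\begin{equation}
 \hat b=b_*+\kappa\,(b-b_\flat)
\end{equation}
on $S$.

Given a closed spacetime $(M,b)$, a point $x$, an orthonormal frame $e_i$ and a small $\epsilon>0$, let $b^{x,\epsilon}$ be the pullback of $b_{1/\epsilon}$ by $z\mapsto\exp_x(\epsilon z^ie_i)$. In normal coordinates,
\begin{equation}\label{eq:zoom}
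 b^{x,\epsilon}(z)=\big(g_{ij}(\epsilon z),\ \epsilon^{d_a}u_a(\epsilon z)\big),
\end{equation}
which tends to $b_\flat$ as $\epsilon\to0$. Define $h^{x,\epsilon}$ likewise. Let $S_{x,\epsilon}$ be the sphere with background $(\widehat{b^{x,\epsilon}})_\epsilon$. It contains a copy of the ball of radius $2\epsilon$ about $x$, and up to canonical isomorphism it does not depend on the frame.

We also need a partition of unity. Fix a smooth radial function $\rho$ of integral $1$ that is positive for $|z|<1$ and zero elsewhere, and put $\rho_b=\rho/\sqrt{\det g_{ij}}$. Let $\rho_{x,\epsilon}$ be the function on $M$ that equals $\epsilon^{-D}\rho_{b^{x,\epsilon}}$ in the coordinate $z$. The Jacobian of $\exp_x$ at $y$ is symmetric in $x$ and $y$ \cite{Besse}. Integrating in normal coordinates about $y$ therefore gives
\begin{equation}\label{eq:partition}
 \int_M\rho_{x,\epsilon}(y)\,dx=1 .
\end{equation}

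\begin{lemma}\label{lem:taylor}
Let $\Phi_\eta(b;h_1,\dots,h_p)$ be defined for $0<\eta\leq1$ and $b$ in a fixed neighborhood of $b_\flat$. Suppose it is smooth, $O(D)$-invariant, multilinear in the $h_i$, and $O(\eta^{-\sigma})$. Then, as $\epsilon\to0$,
\begin{equation}\label{eq:taylor}
 \Phi_\eta(b^{x,\epsilon};h^{x,\epsilon})=\sum_{w\leq K}\epsilon^wP_{w,\eta}(b;h)(x)+O(\eta^{-\sigma}\epsilon^{K^+}).
\end{equation}
Here $P_{w,\eta}$ is a universal combination of complete contractions of weight $w$, with coefficients that are smooth in $\eta$ and $O(\eta^{-\sigma})$. The estimate is uniform in $x$ and $\eta$, and holds with all parameter derivatives.
\end{lemma}

\begin{proof}
Treat $\epsilon$ and $\epsilon_a=\epsilon^{d_a}$ as independent parameters. Then \eqref{eq:zoom} is a smooth family through $\epsilon=\epsilon_a=0$, also in $x$ and the frame. It differs from its Taylor polynomial in $z$ of degree $n>K^+$ by $\epsilon^{n+1}$ times a smooth family, and so do the $h_i^{x,\epsilon}$. Treating this prefactor as one more parameter, the mean value theorem shows that passing to the Taylor polynomials costs $O(\eta^{-\sigma}\epsilon^{n+1})$.

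On polynomials of degree $n$, $\Phi_\eta$ is a smooth function of finitely many coefficients, and all its derivatives are $O(\eta^{-\sigma})$. Each coefficient carries $\epsilon$ to the power of its weight. The coefficients of $b^{x,\epsilon}-b_\flat$ have positive weight, and $\Phi_\eta$ is multilinear in those of the $h_i$. Taylor's theorem at $b_\flat$ gives \eqref{eq:taylor}, with $P_{w,\eta}$ an $O(D)$-invariant polynomial in the normal-coordinate jets. By Weyl's theorem, such a polynomial is a combination of complete contractions \cite{ABP}.
\end{proof}

Call a natural smooth $p$-form $\Omega$, with $p\geq1$, \emph{local} if $\Omega_M(b;h_1,\dots,h_p)$ is determined by the restriction of $(M,b,h_1,\dots,h_p)$ to any neighborhood of the support of $h_1$. Such a form need not be the integral of a smooth density. A growth bound, however, makes it polynomial, as in Liouville's theorem.

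\begin{lemma}\label{lem:liouville}
A local $p$-form of degree at most $s$ belongs to $\cL^p_{\leq K}$.
\end{lemma}

\begin{proof}
Put $\Phi_\eta(b;h)=\Omega^{(\eta)}_S(\hat b;\rho_bh_1,\kappa h_2,\dots,\kappa h_p)$. Insert \eqref{eq:partition} in front of $h_1$ and use locality to evaluate each piece on $S_{x,\epsilon}$. Lemma \ref{lem:taylor} with $\eta=\epsilon$ gives
\begin{equation}
\begin{aligned}
 \Omega_M(b;h)&=\epsilon^{-D}\int_M\Phi_\epsilon(b^{x,\epsilon};h^{x,\epsilon})\,dx\\
 &=\sum_{w\leq K}\epsilon^{w-D}\int_MP_{w,\epsilon}(b;h)\,dx+O(\epsilon^{K^+-D-\sigma}).
\end{aligned}
\end{equation}
The error tends to zero. After antisymmetrization, $\Omega$ is thus a pointwise limit of elements of $\cL^p_{\leq K}$. A finite-dimensional space of functions is closed under pointwise limits.
\end{proof}

\section{How Cross Ratios Determine a Stress Tensor}\label{sec:stress}

Let $X$ have degree at most $s$. Suppose two closed spacetimes $M,M'$ share an open set $O$, and $h$ has compact support in $O$. Choose a compact domain $A\subset O$ whose interior contains this support. Write $M=AB$ and $M'=AB'$, and let $A_t$ carry the background $b+th$. Set
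\begin{equation}
 \xi_{M,M'}(h)=\partial_t\big|_{t=0}X(A_t,A;B,B').
\end{equation}
This is linear in $h$. It is independent of $A$ by (X2), since any two choices contain a third. By (X1), $\xi_{M,M'}+\xi_{M',M''}=\xi_{M,M''}$.

A \emph{stress tensor} is a natural smooth one-form $\Theta$ such that
\begin{equation}\label{eq:wald}
 \Theta_M(h)-\Theta_{M'}(h)=\xi_{M,M'}(h)
\end{equation}
in all such situations. The differential of a normalization is a closed stress tensor. We first construct a stress tensor and then make it closed.

\subsection{Summing over Scales}

For small $\epsilon$, compare each part of $M$ with its model sphere:
\begin{equation}
 \Theta^\epsilon_M(h)=\int_M\xi_{M,S_{x,\epsilon}}(\rho_{x,\epsilon}h)\,dx .
\end{equation}
This is natural. It is smooth in $(\epsilon,b,h)$ by (X4), because an isotopy locally makes the cuts independent of the parameters. It obeys \eqref{eq:wald} once the closed $4\epsilon$-neighborhood of the support of $h$ is a compact subset of $O$, since the model spheres for $M$ and $M'$ then coincide. Displaying its dependence on $X$, we also have
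\begin{equation}\label{eq:covariance}
 \Theta^{\eta\epsilon}[X](b_\eta;h_\eta)=\Theta^\epsilon[X^{(\eta)}](b;h).
\end{equation}
At fixed $\epsilon$ the right-hand side is $O(\eta^{-\sigma})$. Indeed, it is an integral of derivatives of $X^{(\eta)}$ over a compact family that does not depend on $\eta$.

Fix $t_0<1/4$ so small that $\Theta^t$ is defined near $(S,b_*)$ for $t$ near $t_0$. Apply \eqref{eq:wald} to $\Theta^{t\epsilon}$, the pair $M,S_{x,\epsilon}$ and the variation $\rho_{x,\epsilon}h$. Integration over $x$ yields
\begin{equation}
 \Theta^{t\epsilon}_M(h)-\Theta^\epsilon_M(h)=\int_M\Theta^{t\epsilon}_{S_{x,\epsilon}}(\rho_{x,\epsilon}h)\,dx .
\end{equation}
Apply $t\partial_t$ at $t_0$ and use \eqref{eq:covariance}. The result is
\begin{equation}
\begin{aligned}
 \epsilon\partial_\epsilon\Theta^{t_0\epsilon}_M(h)&=\epsilon^{-D}\int_M\Phi_\epsilon(b^{x,\epsilon};h^{x,\epsilon})\,dx,\\
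 \Phi_\eta(b;h)&:=t\partial_t\big|_{t=t_0}\Theta^t_S[X^{(\eta)}](\hat b;\rho_bh).
\end{aligned}
\end{equation}
Lemma \ref{lem:taylor} applies to $\Phi_\eta$. Thus $\epsilon\partial_\epsilon\Theta^{t_0\epsilon}=\alpha_\epsilon+r_\epsilon$, where
\begin{equation}
 \alpha_\epsilon=\sum_{w\leq K}\epsilon^{w-D}\int_MP_{w,\epsilon}\,dx\ \in\ \cL^1_{\leq K}
\end{equation}
is defined for all $\epsilon\leq1$. Since $(b_\eta)^{x,\eta\epsilon}=b^{x,\epsilon}$, the remainder satisfies
\begin{equation}\label{eq:remainder}
 r_{\eta\epsilon}(b_\eta;h_\eta)=O\big((\eta\epsilon)^{-\sigma}\epsilon^{K^+-D}\big)=O(\eta^{-\sigma}\epsilon^\gamma),\qquad\gamma=K^+-D-\sigma>0.
\end{equation}
We may therefore define a natural smooth one-form by
\begin{equation}\label{eq:theta}
 \Theta=\Theta^{t_0\epsilon}+\int_\epsilon^1\alpha_l\,\frac{dl}{l}-\int_0^\epsilon r_l\,\frac{dl}{l}.
\end{equation}
The right-hand side is independent of $\epsilon$ for small $\epsilon$. The $\alpha_l$ cancel in the difference \eqref{eq:wald}, so letting $\epsilon\to0$ shows that $\Theta$ is a stress tensor.

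To find its degree, choose $\epsilon_0$ small enough for a given compact family of backgrounds, and evaluate \eqref{eq:theta} on $(b_\eta;h_\eta)$ with $\epsilon=\eta\epsilon_0$. The first term is $O(\eta^{-\sigma})$ by \eqref{eq:covariance}, and the third by \eqref{eq:remainder}. The weight-$w$ part of the second is bounded by a multiple of
\begin{equation}
 \eta^{-\sigma}\int_{\eta\epsilon_0}^1(\eta/l)^{D+\sigma-w}\,\frac{dl}{l}.
\end{equation}
This is $O(\eta^{-\sigma})$ because $w<D+\sigma$. Hence $\Theta$ has degree at most $s$.

\subsection{Making the Stress Tensor Closed}

We claim that $\Omega=d\Theta$ is local. Suppose first that $h$ and $k$ are both supported inside a domain $A$ shared by $M$ and $M'$. Along such variations, $\Theta_M-\Theta_{M'}$ is the differential of $\tilde A\mapsto X(\tilde A,A;B,B')$. Hence $\Omega_M(h,k)=\Omega_{M'}(h,k)$.

Suppose next that $h$ and $k$ have disjoint supports, and separate them by a cut $M=AB$. By \eqref{eq:wald},
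\begin{equation}\label{eq:mixed}
 \partial_k\Theta(h)=\partial_t\partial_{t'}\big|_{t=t'=0}X(A_t,A;B_{t'},B).
\end{equation}
By the symmetry in (X1) this also equals $\partial_h\Theta(k)$, so $\Omega(h,k)=0$. A cutoff splits any $k$ into variations of these two kinds, which proves the claim.

Lemma \ref{lem:liouville} now gives $\Omega\in\cL^2_{\leq K}$. Each weight component of $\Omega$ is closed, because $d$ preserves weights.

\begin{lemma}\label{lem:exact}
For $p=1,2$, every closed element of $\cL^p_w$ is the differential of an element of $\cL^{p-1}_w$.
\end{lemma}

\begin{proof}
Cartan's formula gives $d\iota_E+\iota_Ed=D-w$ on $\cL^p_w$, which settles $w\neq D$. The same formula for the vector field $(0,u)$ removes all terms of positive degree in $(u,\dot u)$. What remains depends only on the metric and has weight $D$. It vanishes if $D$ is odd.

For even $D$ we use Anderson's natural variational bicomplex \cite{Anderson92}; the case $p=1$ goes back to \cite{Anderson84}. Consider the natural forms on the infinite jet bundle of metrics, twisted by the orientation line, with horizontal and vertical differentials $d_H,d_V$. We need two facts.

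First, in positive vertical degree, $d_H$ is exact below horizontal degree $D$, and a form of horizontal degree $D$ whose integral always vanishes is $d_H$-exact. To see this, regard a form as a differential operator acting on $h_1$. On principal symbols, $d_H$ is the Koszul differential. Its cohomology sits in horizontal degree $D$ and order zero, and it has an $O(D)$-equivariant homotopy. The Levi-Civita connection lifts symbols to natural operators, so we can lower the order step by step by subtracting exact terms. Below degree $D$ nothing is left of a closed form. In degree $D$ an operator of order zero is left, and it vanishes if its integral does for all $h_1$. Antisymmetrizing in the $h_i$ completes the argument.

Second, the total cohomology vanishes in degrees $D+1$ and $D+2$. By the Gauss lemma, a jet of a metric together with an orthonormal frame is the same as a formal coordinate system, the normal one, together with a point of the vector space
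\begin{equation}
 \mathcal{R}=\{\text{formal symmetric tensors }v_{ij}(z)\ :\ v_{ij}z^j=0\},\qquad g_{ij}=\delta_{ij}+v_{ij}.
\end{equation}
Diffeomorphisms act only on the coordinate system. The invariant forms on the space of coordinate systems are the cochains of the Lie algebra $\mathfrak a_D$ of formal vector fields. Our complex is thus the $O(D)$-basic part of $C^*(\mathfrak a_D)\otimes\Omega^*(\mathcal R)\otimes\det$. Contracting $\mathcal R$ radially identifies its cohomology with the part of $H^*(\mathfrak a_D,SO(D))$ that is odd under reflections.

For even $D$, the Gelfand--Fuks computation \cite{BH} gives
\begin{equation}
 H^*(\mathfrak a_D,SO(D))=H^*(WO_D)\oplus\mathsf e\,H^*(WO_D).
\end{equation}
Here $\mathsf e$ is the Euler class, of degree $D$, and the second summand is the odd part. In degrees at most $2$, the truncated Weil algebra $WO_D$ is spanned by $1$, a generator $y_1$ of degree $1$, and $c_1=dy_1$. Hence $H^1(WO_D)=H^2(WO_D)=0$, which proves the second fact.

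Now let $\int P$ be a closed $p$-form. The first fact solves the descent equations $d_VP=-d_HP_1$, $d_VP_1=-d_HP_2,\dots$, and extends $P$ to a total cocycle of degree $D+p$. The second fact makes this cocycle exact. Thus $P=d_VP'+d_HP''$, and $\int P=d\int P'$. The coefficients of $P'$ are smooth functions of the curvature jets. Evaluate the last identity on $(b_\lambda;h_\lambda)$ and expand in $1/\lambda$. The coefficient of $\lambda^0$ gives a primitive in $\cL^{p-1}_D$.
\end{proof}

We therefore have $\Omega=d\alpha$ with $\alpha\in\cL^1_{\leq K}$. Replacing $\Theta$ by $\Theta-\alpha$ preserves \eqref{eq:wald} and the degree. From now on, $\Theta$ is a closed stress tensor of degree at most $s$.

\section{Fixing the Constants by Doubling}\label{sec:topology}

The admissible backgrounds on $M$ form a contractible set: move every $u_a$ linearly to $1$, and then contract the metrics. Thus $\Theta$ has a primitive, unique up to a constant. Let $\cP_M$ be the set of primitives, with $\cP_\varnothing=\R$. We must choose one element of each $\cP_M$, naturally and so that \eqref{eq:gluing} holds.

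An \emph{isomorphism} between such sets is a map that commutes with adding constants. Diffeomorphisms induce isomorphisms. Isotopic diffeomorphisms induce the same one, because the identity component of the diffeomorphism group is perfect \cite{Thurston} and so has no non-zero homomorphism to $\R$.

A quadruple with an empty cut is the disjoint union of $(A,A';\varnothing,\varnothing)$ and $(\varnothing,\varnothing;B,B')$. By (X1) and (X3), $X$ vanishes on it. Primitives $N,N'$ on $M,M'$ therefore add up to a primitive $N\oplus N'$ on $M\sqcup M'$.

\subsection{Transplanting Surgeries}

Choose primitives on the four manifolds of a quadruple. The difference $\delta N-X$ does not depend on the backgrounds. Indeed, its derivative along a variation supported inside one of the four pieces vanishes by \eqref{eq:wald}. A common variation near $\Sigma$ becomes a sum of such variations after the cut is moved with (X2). The space of compatible backgrounds is connected by the contraction above.

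Call the four primitives \emph{balanced} if $\delta N=X$. Any three determine the fourth. An isomorphism $j:\cP_{AB}\to\cP_{A'B}$ can then be \emph{transplanted} to $j':\cP_{AB'}\to\cP_{A'B'}$, by requiring $(N,jN,N',j'N')$ to be balanced. This operation has two properties.
\begin{itemize}
 \item[(T1)] It is transitive in $B$, respects composition of isomorphisms, and is unchanged when the cut is moved through a common slab. If $j$ is induced by a diffeomorphism $A\to A'$ that fixes the collar, then $j'$ is induced by the same diffeomorphism.
 \item[(T2)] Isomorphisms on opposite sides of a cut commute. That is, if $k:\cP_{AB}\to\cP_{AB'}$ has transplant $k':\cP_{A'B}\to\cP_{A'B'}$, then $k'j=j'k$.
\end{itemize}
Property (T1) follows from (X1), (X2), and the vanishing of $X$ when $A$ and $A'$ carry isomorphic backgrounds. For (T2), both $k'jN$ and $j'kN$ complete $(N,jN,kN)$ to a balanced set.

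\subsection{Building a Spacetime from the Empty One}

If $0$ is a regular value of $f\in C^\infty(M)$, then
\begin{equation}
 M_f=\{(x,y)\in M\times\R\ :\ y^2=f(x)\}
\end{equation}
is a closed $D$-manifold, the double of $\{f\geq0\}$. Write $\cP_f$ for $\cP_{M_f}$. Since $M_{-1}=\varnothing$ and $M_1=M\sqcup M$, we aim to carry $0\in\cP_\varnothing$ along a path of functions from $-1$ to $1$.

While $0$ stays regular, the doubles form a fiber bundle over the path. Any trivialization transports $\cP_f$, and the result depends only on the homotopy class of the path. If the path changes $f$ only in a compact subset of an open set $O\subset M$, the trivialization can be supported over $O$. By (T1), the transport then commutes with transplanting to any other pair $(\tilde M,\tilde f)$ that contains $(O,f)$.

A generic path also crosses finitely many \emph{walls}. On a wall, $f$ has exactly one singular zero $x$, which is non-degenerate of some index $k\in\{0,\dots,D\}$. In a Morse chart, $f$ is the standard quadratic form $q_k$. A crossing requires an isomorphism
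\begin{equation}\label{eq:crossing}
 \cP_{f-t\psi}\longrightarrow\cP_{f+t\psi},
\end{equation}
where $t>0$ is small and $\psi\geq0$ is supported near $x$, with $\psi(x)>0$. Transport identifies the different choices of $t$ and $\psi$. For each $k$, choose one such $(M,f)$, one Morse chart, and one isomorphism $j_k$ as in \eqref{eq:crossing}. Define every other crossing of index $k$ by transplanting $j_k$ through a Morse chart. Crossings in the opposite direction use the inverse.

These isomorphisms commute with transport along the wall, for any smooth family of Morse charts. Indeed, an isotopy of $M$ makes the chart constant on a small ball, and this isotopy acts on the doubles by transport. The remaining variation of $f$ is supported away from the ball, so (T2) applies.

They are also independent of the chart. Changing the chart by a germ $\phi$ that preserves $q_k$ shifts \eqref{eq:crossing} by a real number. By (T1), this number depends only on $\phi$, and so defines a homomorphism. By the previous paragraph, it is constant along smooth paths of germs. The path $\phi(tz)/t$ joins $\phi$ to its linear part in $O(k,D-k)$, a group with finitely many components. The homomorphism therefore has finite image in $\R$, and is zero.

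It remains to compare different paths. By transversality and the normal forms for unfoldings \cite{Cerf,AGV}, the walls of a generic two-parameter family form a finite graph in the parameter plane, with two kinds of vertices. In suitable parameters $(t_1,t_2)$ and parameter-dependent charts, either
\begin{equation}\label{eq:two}
 f=q_k+t_1\ \text{ on one ball}\qquad\text{and}\qquad f=q_l+t_2\ \text{ on a disjoint ball},
\end{equation}
or there is a cusp,
\begin{equation}\label{eq:cusp}
 f=z_1^3+t_1z_1+t_2+q_k(z_2,\dots,z_D),\qquad 0\leq k\leq D-1.
\end{equation}
There are no other singular zeros nearby. Since $C^\infty(M)$ is convex, it suffices to make the holonomy around each vertex vanish.

An isotopy makes the charts independent of the parameters. We can then switch off the parameter dependence outside arbitrarily small balls. For small $(t_1,t_2)$ this deformation leaves the graph unchanged, so it preserves the holonomy. In case \eqref{eq:two} the holonomy now vanishes by (T2). In case \eqref{eq:cusp}, transplanting shows that it is a constant $a_k$ that depends only on $k$.

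A loop around the cusp crosses one wall of index $k$ and one of index $k+1$. It crosses both in the direction of increasing $t_2$, at $t_1<0$, and returns through $t_1>0$, where there are no walls. Shifting each $j_k$ by a constant $c_k$ therefore has the effect
\begin{equation}\label{eq:shift}
 a_k\longmapsto a_k+c_k+c_{k+1}.
\end{equation}
Choosing $c_1,\dots,c_D$ in turn makes every $a_k$ vanish.

We obtain elements $\tau_f\in\cP_f$ that do not depend on the path from $-1$ and are natural in $(M,f)$. Define $N_M\in\cP_M$ as the unique primitive with
\begin{equation}\label{eq:defN}
 N_M\oplus N_M=\tau_1 .
\end{equation}

\subsection{The Gluing Law}

Take a quadruple. Let $f_A$ be $1$ near $A$, decrease to $-1$ within the collar on the other side of $\Sigma$, and be $-1$ beyond, with $0$ a regular value. Define $f_{A'}$ with the same profile.

We can reach $f_A$ from $-1$ by a generic path supported in $A$ and the collar. Hence $\tau_{f_A}$ is the same whether it is computed in $AB$ or in $AB'$, and likewise for $\tau_{f_{A'}}$. We can then go from $f_A$ to $1$ by a generic path supported inside $B$, and use the same path for $f_{A'}$. The two resulting isomorphisms are transplants of each other across $\Sigma\sqcup\Sigma$. Thus
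\begin{equation}
 \big(\tau_{f_A},\tau_{f_{A'}},\tau_1^{AB},\tau_1^{A'B}\big)\qquad\text{and}\qquad\big(\tau_{f_A},\tau_{f_{A'}},\tau_1^{AB'},\tau_1^{A'B'}\big)
\end{equation}
are both balanced. Subtracting and using (X1) shows that the four elements $\tau_1$ are balanced. Evaluate them with equal backgrounds on the two copies. By \eqref{eq:defN} and (X3), the result is $2\delta N=2X$.

So $N$ is a normalization. It has degree at most $s$, because
\begin{equation}
 N(b_\eta)=N(b)-\int_\eta^1\Theta^{(l)}(b;E)\,\frac{dl}{l}=O(\eta^{-\sigma}).
\end{equation}
Conversely, if $N$ has degree at most $s$, so does $X=\delta N$. This proves the first statement of theorem \ref{thm:main}.

\section{Counterterms and the Beta Function}\label{sec:beta}

Let $F$ be the difference of two normalizations of degree at most $s$. Since $\delta F=0$, the one-form $dF$ is local. Lemmas \ref{lem:liouville} and \ref{lem:exact} give $dF=dL$ with $L\in\cL_{\leq D+s}$. Then $T=F-L$ depends only on the diffeomorphism type of $M$, and satisfies $\delta T=0$ and $T(\varnothing)=0$.

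Such an invariant is a multiple of the Euler characteristic $\chi$. This is classical \cite{KKNO}, and doubling gives a short proof. Because $\delta T=0$, the jump $c_k$ of $T(M_f)$ at a wall depends only on the index $k$. A loop around a cusp gives $c_k+c_{k+1}=0$. Take a Morse function $f$ with distinct critical values and $n_k$ critical points of index $k$. Following $f+t$ from very negative to very positive $t$ gives
\begin{equation}
 2T(M)=T(M\sqcup M)=c_0\sum_k(-1)^kn_k=c_0\,\chi(M).
\end{equation}
For odd $D$ this vanishes. For even $D$ it belongs to $\cL_D$, by the Chern--Gauss--Bonnet theorem. Hence $F\in\cL_{\leq D+s}$. Conversely, every $L\in\cL_{\leq D+s}$ has $\delta L=0$ and degree at most $s$. This completes the proof of theorem \ref{thm:main}.

Now suppose that $X$ is scale invariant. It then has degree at most $0$, so it has a normalization $N$ of degree at most $0$. Every $N^{(\lambda)}$ is another one, so $N^{(\lambda)}-N\in\cL_{\leq D}$. Differentiating at $\lambda=1$ gives
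\begin{equation}
 dN(E)=\sum_{w\leq D}L_w,\qquad L_w\in\cL_w.
\end{equation}
Subtract $\sum_{w<D}L_w/(D-w)$ from $N$ and put $\beta=L_D/2$. Then $dN(E)=2\beta$. Since $\beta$ is scale invariant, this integrates to
\begin{equation}\label{eq:log}
 N(b_\lambda)=N(b)+2\beta(b)\ln\lambda,
\end{equation}
which is \eqref{eq:beta}.

Any other normalization that obeys \eqref{eq:log}, with any function $\beta'$, has degree at most $0$. By theorem \ref{thm:main} it equals $N+\sum_{w\leq D}L'_w$. Then $\sum_w\lambda^{D-w}L'_w$ must be affine in $\ln\lambda$. This forces $L'_w=0$ for $w<D$, and $\beta'=\beta$. Adding an element of $\cL_D$ preserves \eqref{eq:log}, and $\cL_D=0$ when $D\notin\cW$. This proves theorem \ref{thm:beta}.

These results give a precise form to the proposal of \cite{BC}. Gluing cannot select a value of $\mu$ by itself, since every $Z_\mu$ has the same cross ratios. It does determine $\beta$. When $D\notin\cW$, gluing and self-normalization together determine the partition function of every closed spacetime, including the free energy of the round sphere.

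\section{Examples}\label{sec:examples}

\subsection{Scalars}

Take one coupling $u=m^2(x)$ of dimension $2$, and admit the backgrounds with $Q=-\Delta+u>0$. The ray prepared by $A$ is spanned by $\exp(-\frac12\int_\Sigma\varphi\Lambda_A\varphi)$, where $\Lambda_A$ is the Dirichlet-to-Neumann operator. Put $R_{AB}=\Lambda_A+\Lambda_B$. Since $\Lambda_A-\Lambda_{A'}$ is smoothing, the cross ratio is given by Fredholm determinants,
\begin{equation}\label{eq:fredholm}
 e^{-2X}=\det\big(R_{AB}R_{A'B}^{-1}\big)\,\det\big(R_{A'B'}R_{AB'}^{-1}\big).
\end{equation}
No regularization or scale enters this formula.

The gluing formula of \cite{BFK} states that
\begin{equation}
 {\det}_\zeta Q_{AB}=c\;{\det}_\zeta Q_A\;{\det}_\zeta Q_B\;{\det}_\zeta R_{AB},
\end{equation}
with Dirichlet conditions on $A$ and $B$, and with $c$ depending only on the background near $\Sigma$. A smoothing perturbation multiplies a zeta determinant by the corresponding Fredholm determinant. Hence $X=\delta N_\zeta$ for $N_\zeta=-\frac12\ln\det_\zeta Q$, which also verifies (X1)--(X4). This normalization obeys \eqref{eq:log} with $\beta=\frac12\zeta_Q(0)$, the beta function of \cite{BC}.

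Theorem \ref{thm:beta} supplies a converse. \emph{In odd dimensions, the zeta determinant gives the only scale-invariant normalization of \eqref{eq:fredholm}.} In $D=1$ this forces the value $1/(2\sinh(mL/2))$ on a circle of length $L$, from which \cite{BC} obtains $\mu/\nu=1/\pi^2$. Shifting the zero-point energy by a multiple of $m$ would add a multiple of $\int\sqrt{|u|}\,dx$ to $N$. This is not smooth on the admissible backgrounds, where $u$ may have zeros.

In even dimensions the remaining freedom is $\cL_D$. For $D=2$ it is spanned by $\chi(M)$ and $\int u\,dx$. For $D=4$ it is spanned by the integrals of $R^2$, $R_{ij}R^{ij}$, $R_{ijkl}R^{ijkl}$, $uR$ and $u^2$.

\subsection{Compact Boson}

Take no couplings, and fix the circumference $\ell$ of the target. On a connected manifold, let
\begin{equation}
 Z=\ell\left(\frac{\Vol M}{2\pi\det'_\zeta(-\Delta)}\right)^{1/2}\sum_\omega e^{-\ell^2\|\omega\|^2/2},
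\end{equation}
where $\omega$ runs over the harmonic one-forms with integer periods. Extend $Z$ multiplicatively and take $X=\delta\ln Z$. For $D\neq2$ the parameter $\ell$ is dimensionful, so we use theorem \ref{thm:main}.

Under $g\mapsto\eta^2g$, the prefactor changes by a power of $\eta$ whose exponent is smooth in $g$, and $\|\omega\|^2$ is multiplied by $\eta^{D-2}$. For $D\leq2$ the logarithm of the sum is $O(1)$. For $D\geq3$, Poisson resummation shows that it is a multiple of $\ln\eta$ plus $O(1)$. Thus $\ln Z$ has degree at most $0$, and its cross ratios determine it, among normalizations of that degree, up to $\cL_{\leq D}$.

In $D=3$ only $\Vol M$ and $\int R\,dx$ can be added. Both vanish as the spacetime shrinks. The constant term in the small-volume expansion of $\ln Z$ is therefore fixed by gluing, even though the theory has a scale.

\subsection{A Theory That Cannot Be Normalized}

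Take one coupling $u$ and admit all backgrounds. Write the Fourier transform of the function $\rho$ of section \ref{sec:local} as $\hat\rho(|k|)$, and put
\begin{equation}
 F_n=\int_Mu\;\hat\rho\big(\sqrt{-\Delta}/n\big)u\,dx,\qquad X=\sum_{n\geq1}e^n\,\delta F_n .
\end{equation}
The one-dimensional Fourier transform of the even function $\hat\rho$ is supported in $[-1,1]$. Writing the operator in terms of the wave equation shows that $F_n$ is smooth and that its integrand at $x$ depends only on the closed ball of radius $1/n$ about $x$. Hence $\delta F_n=0$ once $1/n$ is smaller than the half-width of the collar. The sum is locally finite, and $X$ satisfies (X1)--(X4).

Suppose $X$ had a normalization $N$, of any degree. On a large flat torus, \eqref{eq:mixed} would give
\begin{equation}
 \partial_h\partial_kN=2\sum_ne^n\iint n^D\rho\big(n(x-y)\big)\,h(x)\,k(y)\,dx\,dy
\end{equation}
for variations $h,k$ of $u$ with disjoint supports. Take two non-negative bumps with disjoint supports in $|z|<1/4$, and shrink their supports by a factor $n$. The right-hand side is then at least a positive multiple of $e^nn^{-D}$. The left-hand side is a continuous bilinear form on smooth functions, so it grows at most like a power of $n$. This is a contradiction, so some growth condition is needed for existence.

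Smoothness, in turn, cannot be weakened to continuity in the uniqueness statements. For odd $D\geq3$, the functional $F=\int(R_{ijkl}R^{ijkl})^{D/4}dx$ is non-zero, continuous and scale invariant, and has $\delta F=0$.

\section{Conclusions}

We have shown that the rays prepared by a path integral determine its normalization up to a finite-dimensional space of local counterterms, provided their cross ratios obey a power bound at short distances. For scale-invariant cross ratios they also determine a local beta function, which is the only obstruction to self-normalization. When no counterterm has weight $D$, the self-normalizing partition function exists and is unique. An inner product on the fields is then one way of computing a number that the unnormalized theory already contains.

The results have limits. We do not construct interacting theories, and in a given model the smoothness and the degree of the cross ratios must be checked. We normalize states and their pairings, and do not claim that the pairing comes from a boundary measure with a single scale $\nu$. We have also assumed positive pairings and no dependence on orientation. For oriented theories, Pontryagin classes enter the cohomology used in lemma \ref{lem:exact}, and gravitational anomalies can obstruct existence. For complex pairings, the steps of section \ref{sec:topology} that use the absence of torsion in $\R$ must be redone. Both changes would be needed to treat the phases of chiral determinants.

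\end{document}
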